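\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{Step #1.}\ }

\begin{document}
\title{The Limit Spectrum of the Laplacian in Thin Multidomains with an Arbitrary Subanalytic Skeleton}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We thicken the strata of an arbitrary compact subanalytic subset of $\R^N$, each with its own radius, and let the radii vanish at unrelated speeds. Any finite number of bodies, shells, rods and joints may be present, with corners, cusps and tangential contacts. We determine every possible limit of the Neumann or mixed eigenvalue problem for the Laplacian, and prove convergence of eigenvalues, eigenvectors and resolvents. In the limit, two strata interact only through junctions of codimension one. All other contacts produce a single absorption term, given by a capacity problem in the cross section. For equal radii the limit is explicit for every subanalytic set. For polyhedra, a finite recursion on the exponents of the radii locates all the critical regimes.

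\noindent AMS subject classifications: 35P20, 35B25, 32B20, 74K30.
\end{abstract}

\section{Introduction and main results}

Let $X\subset\R^N$ be a compact subanalytic set, for instance a polyhedron or any compact set described by finitely many polynomial inequalities. Its local dimension may take every value from $0$ to $N$. We cut $X$ into finitely many connected subanalytic smooth manifolds, the \emph{strata}, so that the closure of a stratum is a union of strata and
\begin{itemize}
\item[(L)] every smooth, compactly supported tangent vector field on a stratum extends to a Lipschitz vector field on $\R^N$ tangent to all the strata.
\end{itemize}
Such a partition always exists, and it can be made compatible with finitely many given subanalytic subsets (\cite[Th.~1.4]{P2}, \cite[Prop.~1.5]{P1}). The open faces of a polyhedral complex are an example. We denote by $d_\sigma$ the dimension of the stratum $\sigma$. We write $\tau<\sigma$ if $\tau\subset\overline\sigma\setminus\sigma$, and $\tau\lessdot\sigma$ if moreover $d_\sigma=d_\tau+1$. In the latter case $\sigma$ consists, near each point of $\tau$, of finitely many Lipschitz manifolds with boundary $\tau$, its \emph{pages} (see Section \ref{S2}).

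For $n\in\mathbb N$ we give each stratum a radius $\eps_{\sigma,n}>0$, with $\lim_n\eps_{\sigma,n}=0$ and $\eps_{\tau,n}\ge\eps_{\sigma,n}$ if $\tau<\sigma$. With the notation $A^r=\{x:\dist(x,A)<r\}$, the thin multidomain is
$$\Omega_n=\bigcup_\sigma\sigma^{\eps_{\sigma,n}}.$$
Every union $X_1^{r_{1,n}}\cup\dots\cup X_p^{r_{p,n}}$, with $X_i$ compact subanalytic and $r_{i,n}\to0$, has this form: give $\sigma$ the largest $r_{i,n}$ such that $\sigma\subset X_i$.

Let $D\neq X$ be a closed, possibly empty, union of strata, and let ${\cal V}_n$ be the space of the functions of $H^1(\Omega_n)$ vanishing on $\sigma^{\eps_{\sigma,n}}$ for all $\sigma\subset D$. We study the problem
\begin{equation}\label{Pn}
U\in{\cal V}_n,\qquad\int_{\Omega_n}\nabla U\cdot\nabla W\,dx=\lambda\int_{\Omega_n}UW\,dx\quad\forall W\in{\cal V}_n,
\end{equation}
which is the Neumann problem if $D=\emptyset$. As $\Omega_n$ has the cone property, the spectrum is discrete. Let $\lambda_{n,1}\le\lambda_{n,2}\le\dots$ be the eigenvalues and $U_{n,k}$ corresponding $L^2$-orthonormal eigenvectors.

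For one rod standing on one plate, Gaudiello and Sili \cite{GS} asked how the limit spectrum depends on the dimension and on the relative size of the two small parameters. We answer this question for all the multidomains $\Omega_n$. The answer involves two families of coefficients. The first compares volumes. If $\omega_k$ is the volume of the unit ball of $\R^k$, with $\omega_0=1$, put
$$m_{\sigma,n}=\omega_{N-d_\sigma}\eps_{\sigma,n}^{N-d_\sigma},\qquad M_{\tau,n}=\max\{m_{\sigma,n}:\sigma=\tau\hbox{ or }\tau\lessdot\sigma\}.$$
We assume that
\begin{equation}\label{H1}
\lim_n m_{\sigma,n}/m_{\sigma',n}\hbox{ exists in }[0,+\infty]\hbox{ for all }\sigma,\sigma',
\end{equation}
and set $a_{\sigma\tau}=\lim_n(m_{\sigma,n}/M_{\tau,n})^{1/2}\in[0,1]$ for $\sigma=\tau$ or $\tau\lessdot\sigma$.

The second family measures conductances. Let $\tau\not\subset D$, $d_\tau<N$ and $y\in\tau$. In the normal space to $\tau$ at $y$ consider the section $S_n(y,\delta)=\{z:|z|<\delta,\ y+z\in\Omega_n\}$ and the ball $B_n=\{|z|<\eps_{\tau,n}\}$. Define
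\begin{equation}\label{G}
G_n(y,\delta)=\min\Big\{\int_{S_n(y,\delta)}|\nabla\psi|^2+\int_{S_n(y,\delta)\setminus B_n}\psi^2\ :\ \fint_{B_n}\psi=1\Big\},
\end{equation}
where $\psi\in H^1(S_n(y,\delta))$ and $\fint$ is the mean value. This number increases with $\delta$. We assume that, for almost every $y\in\tau$,
\begin{equation}\label{H2}
\lim_{\delta\to0}\liminf_n\frac{G_n(y,\delta)}{M_{\tau,n}}=\lim_{\delta\to0}\limsup_n\frac{G_n(y,\delta)}{M_{\tau,n}}=:\beta_\tau(y)\in[0,+\infty].
\end{equation}
We put $\beta_\tau=+\infty$ if $\tau\subset D$, and $\beta_\tau=0$ on the remaining strata of dimension $N$.

Let $H=\bigoplus_\sigma L^2(\sigma)$, where $\sigma$ carries its $d_\sigma$-dimensional measure $d\sigma$. Let $V$ be the space of the $u=(u^\sigma)\in\bigoplus_\sigma H^1(\sigma)$ which have on every stratum $\tau$ a \emph{junction value} $\varphi_\tau=\varphi_\tau(u)\in L^2_{\rm loc}(\tau)$, meaning that
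\begin{equation}\label{junction}
u^\tau=a_{\tau\tau}\varphi_\tau,\qquad u^\sigma|_\tau=a_{\sigma\tau}\varphi_\tau\ \hbox{ on each page of each $\sigma$ with }\tau\lessdot\sigma,
\end{equation}
and for which the measure
$$e(u)=\sum_\tau\big(|\nabla u^\tau|^2+\beta_\tau\varphi_\tau^2\big)\,d\tau$$
has finite total mass $E(u)$. Here $\infty\cdot0=0$. The junction value is unique, because one of the coefficients in (\ref{junction}) equals $1$. The limit problem is
\begin{equation}\label{P}
u\in V,\qquad E(u,v)=\lambda(u,v)_H\quad\forall v\in V,
\end{equation}
where $E(\cdot,\cdot)$ is the bilinear form of $E$.

To compare the two problems, exhaust each $\sigma$ by compact sets $K_{\sigma,n}$. We do this so slowly that the normal tubes $\{y+z:y\in K_{\sigma,n},\ z\perp T_y\sigma,\ |z|<\eps_{\sigma,n}\}$ are disjoint and have $(y,z)$ as coordinates, with Jacobian tending uniformly to $1$. For $u\in H$, let $J_nu$ equal $m_{\sigma,n}^{-1/2}u^\sigma(y)$ on these tubes and $0$ elsewhere. Finally let $R_n$ and $R$ be the resolvents at $\lambda=-1$ of (\ref{Pn}) and (\ref{P}), acting on $L^2(\Omega_n)$ and on $H$.

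\begin{Theorem}\label{T1}
Every sequence of radii has a subsequence satisfying (\ref{H1}) and (\ref{H2}). Suppose that these two conditions hold. Then Problem (\ref{P}) has discrete spectrum $\lambda_1\le\lambda_2\le\dots$ and, with $\lambda_k=+\infty$ for $k>\dim V$,
\begin{equation}\label{conv}
\lim_n\lambda_{n,k}=\lambda_k\quad\forall k\in\mathbb N,\qquad\lim_n\|R_n-J_nRJ_n^*\|=0 .
\end{equation}
Moreover, the closure of $V$ in $H$ has an orthonormal basis of eigenvectors $u_k$ such that, along a subsequence and for every $k\le\dim V$,
$$\|U_{n,k}-J_nu_k\|_{L^2(\Omega_n)}\to0,\qquad|\nabla U_{n,k}|^2dx\rightharpoonup e(u_k)\ \hbox{ as measures}.$$
\end{Theorem}

We shall see that each $\beta_\tau$ is either infinite almost everywhere, so that $\varphi_\tau=0$, or locally essentially bounded. In the second case (\ref{P}) is the weak form of the junction law
$$-a_{\tau\tau}(\Delta u^\tau+\lambda u^\tau)+\beta_\tau\varphi_\tau=\sum_{\rm pages}a_{\sigma\tau}\,\partial_\nu u^\sigma\quad\hbox{on }\tau,$$
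with $\nu$ pointing into the page. Pages of the leading order of volume are joined by a Kirchhoff condition, and lighter pages are clamped. If $a_{\tau\tau}>0$, the junction has its own inertia and stiffness. Strata whose dimension exceeds $d_\tau+1$ enter this law only through $\beta_\tau$.

When all the radii are equal, no subsequence and no cell problem are needed.

\begin{Theorem}\label{T2}
Let $X$ be any compact subanalytic set, and let $X_d$ be the union of the $d$-dimensional strata that lie in the closure of no other stratum. Let $V_d$ consist of the $u\in H^1(X_d)$ such that, on each stratum $\tau$ of dimension $d-1$, the traces of $u$ from all the pages in $X_d$ coincide, and vanish if $\tau$ lies in the closure of a stratum of dimension greater than $d$. Then, as $\eps\to0$, the $k$-th Neumann eigenvalue of $X^\eps$ converges to the $k$-th eigenvalue of the form $\sum_d\int_{X_d}|\nabla u|^2$ on $V_0\oplus\dots\oplus V_N$.
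\end{Theorem}

For example, two tangent spheres in $\R^3$ decouple. For the Whitney umbrella $\{x_1^2=x_2^2x_3,\ |x|\le1\}$, the sheets obey the Kirchhoff condition along the double line, while the handle is clamped at the origin and contributes the eigenvalues $(\frac\pi2+k\pi)^2$, $k\ge0$.

Next let $X$ be a finite polyhedral complex, stratified by its open faces, and suppose that
\begin{equation}\label{power}
\eps_{\sigma,n}=\kappa_n^{\alpha_\sigma+o(1)},\qquad\kappa_n\to0,\quad\alpha_\sigma>0 .
\end{equation}
The exponents of $m_{\sigma,n}$ and $M_{\tau,n}$ are $\mu_\sigma=(N-d_\sigma)\alpha_\sigma$ and $\overline\mu_\tau=\min\{\mu_\sigma:\sigma=\tau\hbox{ or }\tau\lessdot\sigma\}$. By descending induction on $d_\tau$, let $\gamma_\tau$ be the least of the numbers
\begin{equation}\label{gamma}
\begin{array}{ll}
\mu_\rho+(d_\rho-d_\tau-2)\alpha_\tau,&\hbox{for }\rho>\tau\hbox{ with }d_\rho\ge d_\tau+2,\\[4pt]
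\max\{\frac12(\mu_\sigma+\gamma_\sigma),\ \mu_\sigma-\alpha_\tau\},&\hbox{for }\tau\lessdot\sigma,
\end{array}
\end{equation}
with $\gamma_\tau=+\infty$ if there are none.

\begin{Theorem}\label{T3}
Assume (\ref{power}), and let $\tau\not\subset D$, $d_\tau<N$. If $\gamma_\tau<\overline\mu_\tau$, then (\ref{H2}) holds on $\tau$ with $\beta_\tau=+\infty$. If $\gamma_\tau>\overline\mu_\tau$, it holds with $\beta_\tau=0$.
\end{Theorem}

So the limit problem is explicit off the piecewise linear walls $\gamma_\tau=\overline\mu_\tau$. The second line of (\ref{gamma}) describes an indirect effect: a part which carries no limit eigenvector can still conduct between two others. In $\R^4$, attach a rod with exponent $6$ to a vertex $\tau$ of a three-dimensional simplex with exponent $\alpha\in\,]12,15[$. Then $\overline\mu_\tau=18<\gamma_\tau$, and the end of the rod is free. Now give the exponent $7$ to one closed edge of the simplex issuing from $\tau$, keeping $\alpha_\tau=6$. All limit eigenvectors vanish on this edge. Yet $\gamma_\tau=(21+\alpha)/2<18$, and the rod is clamped.

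Finite positive values of $\beta_\tau$ do occur. Write $x=(x',x_N)$.

\begin{Proposition}\label{T4}
Let $X$ consist of a unit segment of the $x_N$-axis with end point $\tau=\{0\}$, thickened with radius $r_n$, and of one of the following sets.
\begin{itemize}
\item[(i)] The plate $\{|x'|\le1,\ x_N=0\}$, with radius $h_n/2$, where $h_n/r_n\to0$. Then, whenever the limits exist,
$$\beta_\tau=\lim_n\frac{2h_n}{r_n^2|\log r_n|}\ \hbox{ if }N=3,\qquad\beta_\tau=(N-1)(N-3)\lim_n\frac{h_n}{r_n^2}\ \hbox{ if }N\ge4.$$
\item[(ii)] The solid horn $\{|x'|\le x_3^{3/2},\ 0\le x_3\le1\}\subset\R^3$, with radius $r_n^2$, the segment lying in $\{x_3\le0\}$. Then $\beta_\tau=2$.
\end{itemize}
\end{Proposition}

Case (i) is the multidomain of \cite{GS} with circular sections and rounded ends. The restrictions $h_n\ll r_n^2|\log r_n|$ and $h_n\ll r_n^2$ imposed there amount to $\beta_\tau=0$. In the range left open there, the rod satisfies a Robin or a Dirichlet condition. Case (ii) shows that $\beta_\tau$ sees more of a singularity than its tangent cone.

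To sum up:
\begin{itemize}
\item parts whose volumes have different orders always separate in the limit;
\item parts of the same order are coupled only by the conditions (\ref{junction});
\item the only other effect of the junctions is the local term $\beta_\tau\varphi_\tau^2$.
\end{itemize}

Section \ref{S2} contains the proof of Theorem \ref{T1}. The difficulty is that junctions are nested and have no standard shape, so that correctors cannot be written down. We transport the minimizer of (\ref{G}) along Lipschitz flows instead, and compare energy measures on one stratum at a time. The geometric tools are due to Parusi\'nski \cite{P1,P2}, Halupczok and Yin \cite{HY}, and Valette \cite{V1,V2}, who used his conic structure theorem to study Sobolev spaces on a fixed subanalytic manifold \cite{V3}. The variational framework is that of \cite{DM,KS}, and $\beta_\tau$ is a relative of the capacitary term of Cioranescu and Murat \cite{CM}. Sections \ref{S3}, \ref{S4} and \ref{S5} prove the other three statements.

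When $X$ is a graph, the limit was found by Kuchment and Zeng \cite{KZ1,KZ2}, Rubinstein and Schatzman \cite{RS}, and Exner and Post \cite{EP}; heavy vertices are treated in \cite{KZ2,EP}. Corbin and Kuchment \cite{CK,Co} treated surfaces in $\R^3$ meeting transversally along smooth curves, with one radius and no corners. They announce phase transitions for thicker bindings, and list corners and resolvent convergence among the next questions. For bodies with thin appendages see \cite{A,JK,KMM}. Junctions of rods and a plate in $\R^3$, with their logarithmic scale, are analysed by Bunoiu, Cardone and Nazarov \cite{BCN1,BCN2}, and joined films in \cite{GGP}. Several of these works give error estimates for their particular geometry, which we do not attempt here.

\section{The case of arbitrary radii}\label{S2}

We often omit the index $n$ from $\eps_\sigma$, $m_\sigma$, $M_\tau$. Constants $C$ do not depend on $n$. We use three facts from subanalytic geometry.

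\smallskip
(A) \cite[Ch.~5]{YC} The members of a bounded, globally subanalytic family of sets of dimension at most $d$ can be covered by $C\delta^{-d}$ balls of radius $\delta\le1$, with one constant $C$.

\smallskip
(B) Let $Y$ run through a bounded, globally subanalytic family of compact sets of dimension $d$. There are closed sets $Y^0\subset\dots\subset Y^d=Y$, forming globally subanalytic families, such that $Y^i\setminus Y^{i-1}$ is empty or a $C^1$ manifold of dimension $i$, and the following holds with one constant $C$. The orthogonal projections $P_x$ on the tangent spaces satisfy
$$\|P_x-P_{x'}\|\le\frac{C|x-x'|}{\min\{1,\dist(x,Y^{i-1})\}}\qquad\hbox{for }x,x'\in Y^i\setminus Y^{i-1}.$$
Every $L$-Lipschitz vector field on $Y^i$, bounded by $L$ and tangent to the strata, extends to a $CL$-Lipschitz field on $\R^N$ tangent to all the strata of $Y$. Indeed, the main theorem of \cite[\S1.3]{HY} gives Mostowski's conditions with uniform constants. The displayed inequality is one of them, and the extension property is deduced from them in \cite[Prop.~1.5]{P1}, with a constant that depends only on theirs, on $N$ and on the diameter.

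\smallskip
(C) (\cite[Th.~3.1]{V1}, \cite[Th.~3.4.1, Rem.~3.4.2]{V2}) Given finitely many subanalytic subsets of $\R^\ell$ and a small $\delta_0$, there are maps $c_s$, $0\le s\le1$, from $\{|z|\le\delta_0\}$ onto $\{|z|\le s\delta_0\}$, with $c_1={\rm id}$, $c_sc_{s'}=c_{ss'}$ and $|c_sz|=s|z|$. The map $(s,z)\mapsto c_sz$ is Lipschitz and $c_s$ is $Cs$-Lipschitz. For $s>0$, $c_s$ is bi-Lipschitz and preserves each given set and its complement.

\smallskip
Fix a stratum $\tau$ of dimension $j<N$ and a point $y_0\in\tau$, and put $\ell=N-j$. By means of a smooth orthonormal normal frame we write the points near $y_0$ as $(y,z)\in\tau\times\R^\ell$. The Euclidean and product metrics agree up to a factor $1+O(|z|)$, which has no effect on limit measures restricted to $\tau$. We denote by $Q$ a small neighbourhood of $y_0$ in $\tau$, and by $B(\delta)$ the ball $\{|z|<\delta\}$. For large $n$, only the tubes around strata $\sigma\ge\tau$ come near $y_0$.

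Suppose that $j$ vector fields on $\R^N$ are $L$-Lipschitz and coincide on $Q$ with the coordinate fields of a chart of $\tau$. Near $y_0$ the matrix of their $y$-components is close to the identity. Multiplying by its inverse, we get Lipschitz fields $\partial_{y_i}+w_i(y,z)\cdot\partial_z$ with $w_i(y,0)=0$. Let $y_1$ be near $y_0$. Following these fields one after the other leads from $(y_1,z)$ to a point $(y,h_y(z))$. We have $h_y(0)=0$ and, by Gronwall's lemma,
\begin{equation}\label{flow}
(y,z)\mapsto h_y(z)-z\ \hbox{ is $Cr$-Lipschitz on }\{|y-y_1|<r,\ |z|<r\}
\end{equation}
for small $r$. The constants depend on the fields only through $L$, and $h_y^{-1}$ has the same property. If the fields are tangent to the strata of a closed stratified set, then by uniqueness each trajectory stays in one stratum or avoids the set.

Apply this with $y_1=y_0$ to the fields given by (L), and apply (C) to the slices $\{z:(y_0,z)\in\sigma\}$. Every point near $y_0$ then takes the form
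\begin{equation}\label{coord}
\big(y,\,h_y(c_{t/\delta_0}\zeta)\big),\qquad|\zeta|=\delta_0,
\end{equation}
where $t$ is a Lipschitz function of the point, comparable with $|z|$. The point lies in $\sigma>\tau$ exactly when $t>0$ and $\zeta$ belongs to a subanalytic set of dimension $d_\sigma-j-1$. Since $c_s$ is $Cs$-Lipschitz, (\ref{coord}) is a Lipschitz function of $(y,t\zeta)$. Hence, in the chart,
\begin{equation}\label{area}
\int_\sigma f(y,t)\,d\sigma\le C\iint f(y,t)\,t^{d_\sigma-j-1}\,dt\,dy\qquad\hbox{for }f\ge0 .
\end{equation}
If $\tau\lessdot\sigma$ there are finitely many $\zeta$, and for each of them $(y,t)$ are bi-Lipschitz coordinates on a page.

The first lemma prevents the mass in a tube from concentrating on the boundary of its stratum.

\begin{Lemma}\label{L1}
Let $\tau<\sigma$. If $Q$ and $\delta$ are small and $0<\eps\le\delta$, then
$$\int_{\sigma^\eps\cap(Q\times B(\delta))}U^2\le C\delta\,\|U\|^2_{H^1(\sigma^\eps)}\qquad\forall U\in H^1(\sigma^\eps),$$
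with $C$ independent of $\eps$ and $\delta$.
\end{Lemma}

\begin{proof}
Among the points of $\sigma$ within distance $\eps$ of $Q\times B(\delta)$ choose a maximal $\eps/2$-separated set $P$. For $p\in P$, the set $O_p=(\sigma\cap B(p,\eps/2))^\eps$ has diameter at most $3\eps$ and is star-shaped with respect to $B(p,\eps/2)$. These sets cover the domain of integration with bounded overlap, and Poincar\'e's inequality gives
$$\int_{O_p}U^2\le C\int_{B(p,\eps)}U^2+C\eps^2\int_{O_p}|\nabla U|^2 .$$
Let $t_p\le C\delta$ be the coordinate $t$ of $p$. Let $x_p(t)\in\sigma$, $t_p\le t\le\delta_0$, be the curve obtained from $p$ by increasing $t$ in (\ref{coord}). With $f=U^2+|\nabla U|^2$, the function $t\mapsto\int_{B(x_p(t),\eps)}U^2$ and its derivative are bounded by $C\int_{B(x_p(t),\eps)}f$. Therefore
$$\sum_p\int_{B(p,\eps)}U^2\le C\int_{\sigma^\eps}f(x)\sum_p\big|\{t\ge t_p:|x_p(t)-x|<\eps\}\big|\,dx .$$
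Each term of the last sum is at most $C\eps$, because $t$ is Lipschitz. It remains to see that at most $C\delta/\eps$ terms are nonzero. Fix one point $(y,h_y(w))$ of one of the curves in $B(x,\eps)$. If $x_p(t)=(y',h_{y'}(w'))\in B(x,\eps)$, then $|y-y'|+|w-w'|\le C\eps$, and $p=(y',h_{y'}(c_sw'))$ with $s=t_p/t\le1$. The maps $c_s$ are uniformly Lipschitz. So $p$ is within $C\eps$ of the arc $\{(y,h_y(c_sw)):s|w|\le C\delta\}$, whose length is at most $C\delta$. As $P$ is separated, the claim follows.
\end{proof}

We need two ways of comparing sections. The first works everywhere and loses a constant. The second is almost isometric and works almost everywhere.

\begin{Lemma}\label{L2}
(i) If $Q$ is small, then for all $y_1\in Q$ and $\delta_1>0$ there are $\delta>0$ and a Lipschitz map $g:Q\times B(\delta)\to\R^\ell$ such that the maps $g(y,\cdot)$ are uniformly bi-Lipschitz, fix $0$, and send $S_n(y,\delta)$ into $S_n(y_1,\delta_1)$ for large $n$.

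(ii) After passing to a subsequence, there is a closed null set $Z\subset\tau$ with the following property. Let $y_0\notin Z$. For $y_1$ near $y_0$, $r$ small and $n$ large, there is a map $g_n$ on $\{|y-y_1|<r,\ |z|<r\}$ such that $g_n(y,z)-z$ is $Cr$-Lipschitz, $g_n(y,0)=0$, and $g_n(y,\cdot)$ sends $S_n(y,\delta)$ into $S_n(y_1,2\delta)$ for $\delta\le r$. Here $C$ depends only on $y_0$.
\end{Lemma}

\begin{proof}
(i) With the maps of (\ref{coord}), take $g(y,z)=h_{y_1}(c_s(h_y^{-1}z))$. The map $(y,z)\mapsto(y_1,g(y,z))$ sends each stratum into itself and is $Cs$-Lipschitz. For a small fixed $s$ it decreases distances, so it sends each tube into itself.

(ii) For $j=0$ take $Z=\emptyset$ and $g_n(z)=z$. For $j\ge1$ apply (B) to $Y_n=\partial\Omega_n\cup\overline\tau$. These sets belong to one family, parametrized by the radii. Since $\overline\tau$ is disjoint from $\partial\Omega_n$, it is contained in $Y_n^j$. Along a subsequence, $Y_n^{j-1}$ has a Hausdorff limit, possibly empty. By (A) its intersection $Z$ with $\tau$ is null.

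If $y_0\notin Z$, a fixed ball around $y_0$ misses $Y_n^{j-1}$ for large $n$. Let $e_1,\dots,e_j$ be smooth fields, supported in a smaller concentric ball, which are coordinate fields on $\tau$ near $y_0$. By (B), the fields $P_xe_i(x)$ are uniformly Lipschitz on $Y_n^j$ and have uniformly Lipschitz extensions tangent to the strata of $Y_n$. The resulting flows preserve $\partial\Omega_n$, hence $\Omega_n$. Take for $g_n(y,\cdot)$ the inverses of the corresponding maps in (\ref{flow}).
\end{proof}

Let us record the effect of these maps on (\ref{G}). Suppose that $G_n(y_1,\delta_1)=O(M_\tau)$, and let $\psi_n$ be the minimizer. The ordering of the radii gives $M_\tau\le Cm_\tau/\eps_\tau$, so Poincar\'e's inequality yields $\fint_{B_n}|\psi_n-1|^2\le C\eps_\tau$. Let $g$ be $\Lambda$-bi-Lipschitz on $B(\delta)$, fix $0$, and send $S_n(y,\delta)$ into $S_n(y_1,\delta_1)$. Then $\psi_n\circ g$ has Dirichlet integral $O(M_\tau)$, and $g$ sends $B(\eps_\tau/\Lambda)$ into $B_n$. A second use of Poincar\'e's inequality gives
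\begin{equation}\label{near1}
\fint_{B_n}|\psi_n\circ g-1|^2\le C\eps_\tau .
\end{equation}
Thus $\psi_n^2$ and $(\psi_n\circ g)^2$ both have integral $(1+o(1))m_\tau$ over $B_n$. Composition with $g$ multiplies the squared $H^1$ norm by at most $\Lambda^{\ell+2}$, and $m_\tau\le M_\tau$. Hence
\begin{equation}\label{transport}
\begin{split}
\int_{S_n(y,\delta)}|\nabla(\psi_n\circ g)|^2&+\int_{S_n(y,\delta)\setminus B_n}(\psi_n\circ g)^2+M_\tau\\
&\le(\Lambda^{\ell+2}+o(1))\big(G_n(y_1,\delta_1)+M_\tau\big),
\end{split}
\end{equation}
uniformly in $y$ and $g$. Dividing $\psi_n\circ g$ by its mean, we get the same bound for $G_n(y,\delta)+M_\tau$.

\begin{Proposition}\label{Pbeta}
Every subsequence has a further subsequence along which (\ref{H1}) and Lemma \ref{L2}(ii) hold, and each $\tau\not\subset D$ with $d_\tau<N$ satisfies one of the following alternatives:
\begin{itemize}
\item[(a)] $G_n(y,\delta)/M_\tau\to+\infty$ for all $y\in\tau$ and $\delta>0$;
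\item[(b)] the upper limit in (\ref{H2}) is locally bounded on $\tau$, and on $\tau\setminus Z$ (\ref{H2}) holds with a continuous $\beta_\tau$.
\end{itemize}
\end{Proposition}

\begin{proof}
We may suppose that $G_n(y,\delta)/M_\tau$ has a limit in $[0,+\infty]$ for all rational $\delta$ and all $y$ in a countable dense subset of $\tau\setminus Z$. Use Lemma \ref{L2}(i), (\ref{transport}) and the connectedness of $\tau$. They show that, along any subsequence, the property ``$G_n(y,\delta)=O(M_\tau)$ for some $\delta$'' holds at no point of $\tau$, or at all points with locally uniform bounds. Testing this at one point of the countable set, we find that either (a) holds, or the two limits $\beta^-\le\beta^+$ in (\ref{H2}) are locally bounded. In the latter case Lemma \ref{L2}(ii), with $r=2|y-y_1|$, gives
$$1+\beta^\pm(y)\le(1+C|y-y_1|)(1+\beta^\pm(y_1))$$
locally in $\tau\setminus Z$. So $\beta^-$ and $\beta^+$ are continuous there, and they agree on a dense set.
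\end{proof}

From now on (\ref{H1}) and (\ref{H2}) are in force. We write $U_n\to u$ if $\|U_n-J_nu\|_{L^2(\Omega_n)}\to0$. The operators $J_n$ are uniformly bounded and $J_n^*J_n\to I$ strongly. This convergence is preserved by multiplication by continuous functions, and it implies
\begin{equation}\label{mass}
U_n^2\,dx\rightharpoonup\sum_\sigma|u^\sigma|^2d\sigma .
\end{equation}
Near a point of $\tau$, the term $|u^\tau|^2d\tau$ is the limit of the part carried by $\tau^{\eps_\tau}$.

\begin{Proposition}\label{Plow}
Let $U_n\in{\cal V}_n$ be bounded in $H^1(\Omega_n)$. Along a subsequence, $U_n\to u$ for some $u\in V$, and $|\nabla U_n|^2dx$ converges weakly to a measure $\nu\ge e(u)$ on $X$.
\end{Proposition}

\begin{proof}
\step1 \emph{Compactness.} For $y$ in a compact part of $\sigma$, let $\overline U_n^\sigma(y)$ be the mean of $U_n$ over the normal ball of radius $\eps_\sigma$. In local coordinates,
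\begin{equation}\label{jensen}
m_\sigma|\nabla\overline U_n^\sigma|^2\le\int_{|z|<\eps_\sigma}|\nabla_yU_n|^2dz,
\end{equation}
and $U_n-\overline U_n^\sigma$ is $O(\eps_\sigma)$ in $L^2$ on the corresponding part of the tube. So, along a subsequence, $m_\sigma^{1/2}\overline U_n^\sigma$ converges in $L^2_{\rm loc}(\sigma)$ and weakly in $H^1_{\rm loc}(\sigma)$ to some $u^\sigma\in H^1(\sigma)$. It follows that $(U_n,J_nu)\to\|u\|^2$. Any weak limit of the restriction of $U_n^2dx$ to $\sigma^{\eps_\sigma}$ equals $|u^\sigma|^2d\sigma$ on $\sigma$, and by Lemma \ref{L1} it vanishes on $\overline\sigma\setminus\sigma$. Thus $\limsup\|U_n\|\le\|u\|$, and $U_n\to u$.

\step2 \emph{Junction values.} Let $d_\tau=j<N$ and $\varphi_n=M_\tau^{1/2}\overline U_n^\tau$. Then $(m_\tau/M_\tau)^{1/2}\varphi_n\to u^\tau$ in $L^2(Q)$. Let $\tau\lessdot\sigma$, and let $A_r(x)$ be the mean of $U_n$ over $B(x,r)\subset\R^N$. Poincar\'e's inequality on balls, and on pieces of the tube of diameter comparable with $\eps_\tau$, gives
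$$\|A_r-A_{r'}\|_{L^2(Q)}\le Cr^{1-\ell/2}\quad(r/2\le r'\le r\le\eps_\tau),\qquad\|A_{\eps_\tau}-\overline U_n^\tau\|_{L^2(Q)}\le C\eps_\tau^{1-\ell/2}.$$
For $r\ge\eps_\sigma$ we have $m_\sigma\le Cr^{\ell-1}$. Summing over dyadic radii, we obtain
\begin{equation}\label{dyadic}
m_\sigma^{1/2}\|A_{\eps_\sigma}-\overline U_n^\tau\|_{L^2(Q)}\le C\eps_\tau^{1/2}.
\end{equation}
A page of $\sigma$ meets each ball of radius $\eps_\sigma$ in measure at most $C\eps_\sigma^{j+1}$. By Jensen's inequality and Fubini's theorem, $m_\sigma^{1/2}A_{\eps_\sigma}$ is therefore bounded in $H^1$ of the page, up to $t=0$. It converges to $u^\sigma$ locally in $\{t>0\}$, so its trace converges to that of $u^\sigma$ in $L^2(Q)$. By (\ref{dyadic}), $(m_\sigma/M_\tau)^{1/2}\varphi_n$ has the same limit. One of the coefficients $a_{\sigma\tau}$, $a_{\tau\tau}$ equals $1$. Hence $\varphi_n$ converges in $L^2_{\rm loc}(\tau)$, and we may suppose almost everywhere, to a function $\varphi_\tau$ satisfying (\ref{junction}). If $\tau\subset D$, then $\varphi_\tau=0$.

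\step3 \emph{Energy.} The strata are disjoint, so it suffices to prove $\nu\ge e(u)$ on each $\tau$. This is clear if $\tau\subset D$ or $d_\tau=N$. Otherwise, for almost every $y$,
$$\int_{S_n(y,\delta)}|\nabla_zU_n|^2dz+\int_{S_n(y,\delta)\setminus B_n}U_n^2\,dz\ge\frac{G_n(y,\delta)}{M_\tau}\,\varphi_n(y)^2 .$$
Add (\ref{jensen}) for $\sigma=\tau$, integrate over a compact $K\subset Q$ and use Fatou's lemma. With $K_\delta=K\times\overline{B(\delta)}$, (\ref{mass}) gives
$$(1+C\delta)\Big(\nu(K_\delta)+\sum_{\sigma>\tau}\int_{\sigma\cap K_\delta}|u^\sigma|^2\Big)\ge\int_K\big(|\nabla u^\tau|^2+\beta_\tau\varphi_\tau^2\big).$$
Letting $\delta\to0$ concludes the proof.
\end{proof}

The central result of this section is that the lower bound is attained.

\begin{Theorem}\label{Tup}
Every subsequence has a further subsequence along which, for each $u\in V$, there are $U_n\in{\cal V}_n$ with $U_n\to u$ and $\int_{\Omega_n}|\nabla U_n|^2\to E(u)$.
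\end{Theorem}

\begin{proof}
Pass to a subsequence as in Proposition \ref{Pbeta}. We may also suppose that
$$F_n(u,r)=\inf\{\|\nabla U\|^2_{L^2}:U\in{\cal V}_n,\ \|U-J_nu\|_{L^2}<r\}$$
has a limit in $[0,+\infty]$ for all rational $r$ and all $u$ in a countable dense subset of $H$. Then
$$F(u)=\lim_{r\to0}\liminf_nF_n(u,r)=\lim_{r\to0}\limsup_nF_n(u,r)$$
is defined on $H$. It is the $\Gamma$-limit: $F(u)\le\liminf\|\nabla U_n\|^2$ whenever $U_n\in{\cal V}_n$ and $U_n\to u$ along a subsequence, and if $F(u)<+\infty$ some sequence $U_n\to u$ satisfies $\|\nabla U_n\|^2\to F(u)$. The function $F$ is lower semicontinuous and $\sqrt F$ is subadditive. By Proposition \ref{Plow}, $F\ge E$ on $V$ and $F=+\infty$ elsewhere. We must show that $F\le E$ on $V$. Until Step 5, $u\in V$ is bounded.

\step1 \emph{Local competitors.} Let $y_0\in\tau$. A \emph{competitor with constant $b$} is a sequence $W_n\in{\cal V}_n$, defined along a subsequence and bounded in $H^1$, such that $W_n\to w$ with $w$ bounded, $|\nabla W_n|^2dx\rightharpoonup\nu_W$, and, on a neighbourhood of $y_0$ in $\tau$,
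\begin{equation}\label{comp}
\varphi_\tau(w)=\varphi_\tau(u),\qquad\nu_W|_\tau\le\big(|\nabla u^\tau|^2+b\,\varphi_\tau(u)^2\big)d\tau .
\end{equation}
We claim that within any subsequence there is a competitor with a finite constant. In case (b), if $y_0\notin Z$, we claim that every $b>\beta_\tau(y_0)$ is possible.

If $\tau\subset D$ or (a) holds, then $\varphi_\tau(u)=0$ and we take $W_n=0$. If $d_\tau=N$, we take $u^\tau$ times a cut-off. In these cases $b=0$ works.

In case (b), apply Lemma \ref{L2} with $y_1=y_0$, and transport the minimizer $\psi_n$ by setting $\chi_n^0(y,z)=\psi_n(g(y,z))$ on $\Omega_n\cap(Q\times B(\delta))$. By (\ref{transport}) and the Lipschitz dependence of $g$ on $y$, there is $b$ such that
\begin{equation}\label{slice}
\int_{S_n(y,\delta)}|\nabla_{y,z}\chi_n^0|^2dz\le bM_\tau\qquad\hbox{for a.e. }y\in Q\hbox{ and large }n.
\end{equation}
If $y_0\notin Z$, we use $g_n$ with $\delta=r$ small. Then $\Lambda=1+O(r)$ and $\nabla_yg_n=O(r)$, so $b$ is as close to $\beta_\tau(y_0)$ as we wish.

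Call $\sigma$ \emph{heavy} if $m_\sigma/M_\tau\to+\infty$. Let $\eta_n\to0$ so slowly that $\eps_\tau=o(\eta_n^2)$, and $M_\tau=o(\eta_n^2m_\sigma)$ for all heavy $\sigma$. Put
$$\chi_n=\min\Big\{1,\frac{(\chi_n^0-\eta_n)_+}{1-2\eta_n}\Big\}.$$
Then (\ref{slice}) holds for $\chi_n$, after an arbitrarily small increase of $b$. By (\ref{near1}), $\chi_n=1$ on $Q\times B_n$ outside a set of measure $o(m_\tau)$. By (\ref{transport}), $\int\chi_n^2\le CM_\tau$ and $|\{\chi_n>0\}|\le CM_\tau/\eta_n^2$.

Let $\Phi_n$ be $M_\tau^{-1/2}\chi_n$ times a fixed cut-off equal to $1$ near $y_0$. By Proposition \ref{Plow}, $\Phi_n\to\Phi\in V$ along a subsequence, and $\varphi_\tau(\Phi)=1$ near $y_0$. The limit $\Phi$ is bounded. Indeed, $|\Phi^\sigma|\le\lim(m_\sigma/M_\tau)^{1/2}$ if $\sigma$ is not heavy. If $\sigma$ is heavy, then $\Phi^\sigma=0$, because $\Phi_n$ vanishes outside a set of measure $o(m_\sigma)$.

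We now multiply $\Phi_n$ by an extension of $\varphi_\tau(u)$, which need not belong to $H^1(\tau)$. Choose a bounded $H^1$ function $f(y,t)$ on $\{t>0\}$, with support so close to $(y_0,0)$ that the cut-off plays no role, and with $f(\cdot,0)=\varphi_\tau(u)$ near $y_0$. If $a_{\tau\tau}=0$, we obtain $f$ by localizing $u^\sigma$ on a page with $a_{\sigma\tau}=1$. If $a_{\tau\tau}>0$, we localize $u^\tau(y)/a_{\tau\tau}$. Let $f_i\to f$ in $H^1$, with $f_i$ smooth and supported in the same small neighbourhood. If $a_{\tau\tau}>0$, we take $f$ and $f_i$ independent of $t$ for small $t$, with $f_i(\cdot,0)\to f(\cdot,0)$ in $H^1$.

Consider $W=\Phi_nf_i(y,t)$ and the set $\Pi_n=\{\chi_n=1\}\cap(Q\times B_n)$. Almost everywhere on $\Pi_n$ we have $|\nabla W|^2=M_\tau^{-1}|\nabla f_i|^2$. As $n\to\infty$ and then $i\to\infty$, this part of the energy measure converges to $|\nabla u^\tau|^2d\tau$ near $y_0$; the limit is zero if $a_{\tau\tau}=0$. Outside $\Pi_n$, for any $\eta>0$,
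$$|\nabla W|^2\le(1+\eta)f_i^2|\nabla\Phi_n|^2+C_\eta\Phi_n^2|\nabla_{y,t}f_i|^2 .$$
By (\ref{mass}), the last term, restricted to the complement of $\Pi_n$, converges weakly to $C_\eta\sum_{\sigma>\tau}|\Phi^\sigma|^2|\nabla_{y,t}f_i|^2d\sigma$. By (\ref{area}) these measures converge in total variation as $i\to\infty$, so their limit does not charge $\tau$. For the first term, (\ref{slice}) gives, in the product metric,
$$\int_{\{y\in Q',\ t<s\}}f_i^2|\nabla\Phi_n|^2\le b\int_{Q'}\sup_{t<s}f_i(y,t)^2\,dy\qquad(Q'\subset Q,\ s>0).$$
By the one-dimensional Sobolev inequality, the right-hand side is continuous with respect to $f_i\in H^1$. It tends to $b\int_{Q'}f(y,0)^2dy$ as $i\to\infty$ and then $s\to0$.

Let now $i=i(n)$ diverge slowly enough. Then $W_n=\Phi_nf_{i(n)}$ is bounded in $H^1$ and converges to $w=f\Phi$, whose junction value on $\tau$ is $f(\cdot,0)$. It is a competitor with constant $(1+\eta)b$. This proves the claim.

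\step2 \emph{Cutting off near a stratum.} Let $\xi_i(t)\in[0,1]$ be smooth, equal to $1$ for $t\le e^{-2i}$ and to $0$ for $t\ge e^{-i}$, with $|\xi_i'|\le2/(it)$. If $v\in V$ is bounded and $\varphi_\tau(v)=0$ on $Q$, then
\begin{equation}\label{cut}
\lim_i\sum_{\sigma>\tau}\int_{\sigma\cap\{y\in Q\}}\xi_i'(t)^2|v^\sigma|^2=0 .
\end{equation}
On a page, $v^\sigma$ has zero trace, and Hardy's inequality bounds the integral by $C/i^2$. If $d_\sigma\ge j+2$, (\ref{area}) bounds it by $Ci^{-2}\int_{e^{-2i}}^{e^{-i}}dt/t=C/i$.

\step3 \emph{If $F(u)<+\infty$, then $F(u)=E(u)$.} Choose $U_n\to u$ such that, along a subsequence, $|\nabla U_n|^2dx\rightharpoonup\nu$ and $\nu(X)=F(u)$. Let $W_n$ be a competitor satisfying (\ref{comp}) on $Q$. For $\theta\in C^1_c(Q)$ with $0\le\theta\le1$, put $\vartheta=\theta(y)\xi_i(t)$, or $\vartheta=\theta$ if $d_\tau=N$. The functions $U_n'=U_n+\vartheta(W_n-U_n)$ converge to $u+\vartheta(w-u)$, and
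$$|\nabla U_n'|^2\le(1+\eta)\big((1-\vartheta)|\nabla U_n|^2+\vartheta|\nabla W_n|^2\big)+C_\eta|\nabla\vartheta|^2|W_n-U_n|^2 .$$
Let $n\to\infty$ and then $i\to\infty$. Since $w^\tau=u^\tau$ on $Q$, we have $u+\vartheta(w-u)\to u$ in $H$. Since $|\nabla\vartheta|^2\le C(\xi_i^2+\xi_i'^2)$, the integral of the last term tends to zero, by (\ref{mass}) and (\ref{cut}) with $v=w-u$. Using the semicontinuity of $F$ and letting $\eta\to0$, we get
$$F(u)\le\nu(X)-\int_\tau\theta\,d\nu+\int_\tau\theta\,d\nu_W .$$
Hence $\nu\le\nu_W$ on $Q$. Competitors exist at every point, so $\nu|_\tau$ is absolutely continuous and does not charge $Z$. The sharp competitors, and in case (b) the continuity of $\beta_\tau$ off $Z$, then give $\nu\le e(u)$ on $\tau$. Summing over the strata, $F(u)\le E(u)$.

\step4 \emph{$F(u)$ is finite.} Let $X^{(j)}$ be the union of the strata of dimension at most $j$. We show, by descending induction on $j$, that $F(u)<+\infty$ for every bounded $u\in V$ vanishing near $X^{(j-1)}$. For $j=N+1$ this is trivial, and $j=0$ is the assertion.

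The space $V$ is stable under multiplication by Lipschitz functions. By a partition of unity, $u$ is the sum of a function vanishing near $X^{(j)}$ and of finitely many functions $\theta u$. Each $\theta$ is supported in a chart around a point of a $j$-dimensional stratum $\tau$, so small that some competitor satisfies (\ref{comp}) there. The sequence $\theta W_n$ shows that $F(\theta w)<+\infty$. The remainder $v=\theta(u-w)$ is zero if $j=N$. Otherwise $\varphi_\tau(v)=0$. The functions $v_i=(1-\xi_i(t))v$ vanish near $X^{(j)}$ and converge to $v$ in $H$, and $E(v_i)$ is bounded by (\ref{cut}). By induction and Step 3, $F(v_i)=E(v_i)$. Thus $F(v)<+\infty$, and subadditivity concludes the step.

\step5 \emph{Unbounded functions.} Choose numbers $p_\sigma>0$ such that $p_\sigma/p_{\sigma'}=\lim(m_\sigma/m_{\sigma'})^{1/2}$ whenever this limit is finite and positive. Truncating each $u^\sigma$ at the levels $\pm ip_\sigma$ preserves (\ref{junction}), with a truncated junction value, and does not increase $E$. Letting $i\to\infty$, we get $F(u)\le E(u)$ for every $u\in V$.
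\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The first assertion is contained in Proposition \ref{Pbeta}. The limits in (\ref{conv}) do not depend on the subsequence, so we may work along one given by Theorem \ref{Tup}.

The form $E$ is closed, because it coincides with $F$. Let $v_i$ be bounded in $V$. Choose $n_i\to\infty$ and $W_i\in{\cal V}_{n_i}$, bounded in $H^1$, with $W_i-J_{n_i}v_i\to0$ and $J_{n_i}^*J_{n_i}v_i-v_i\to0$. By Proposition \ref{Plow}, $W_i\to v$ along a subsequence. Applying $J_{n_i}^*$ gives $v_i\to v$ in $H$. Thus $R$ is compact.

Let $\|f_n\|_{L^2(\Omega_n)}\le1$. Along a subsequence, $J_n^*f_n\rightharpoonup f$ and $R_nf_n\to u$. The function $R_nf_n$ minimizes $\|U\|_{H^1}^2-2(f_n,U)$ on ${\cal V}_n$, and $(f_n,W_n)\to(f,w)$ whenever $W_n\to w$. By Proposition \ref{Plow} and Theorem \ref{Tup}, $u$ minimizes $E(v)+\|v\|^2-2(f,v)$, that is, $u=Rf$. Since also $RJ_n^*f_n\to Rf$, the resolvent convergence follows. The nonzero eigenvalues of $J_nRJ_n^*$ are those of $R^{1/2}J_n^*J_nR^{1/2}$, which tends to $R$ in norm. Hence $(1+\lambda_{n,k})^{-1}\to(1+\lambda_k)^{-1}$.

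Finally, by Proposition \ref{Plow} and a diagonal argument, $U_{n,k}\to u_k$ for all $k\le\dim V$. The $u_k$ are orthonormal and $Ru_k=(1+\lambda_k)^{-1}u_k$, so they span every eigenspace. The weak limit of $|\nabla U_{n,k}|^2dx$ dominates $e(u_k)$, and both measures have mass $\lambda_k$. Therefore they coincide.
\end{proof}

\section{The case $\eps_{\sigma,n}=\eps_n$ for every $\sigma$}\label{S3}

Here $a_{\sigma\tau}=1$ whenever $\tau\lessdot\sigma$, while $a_{\tau\tau}=0$ if $\tau$ has a page and $a_{\tau\tau}=1$ otherwise. We take $D=\emptyset$ and compute $\beta_\tau$ along a subsequence given by Proposition \ref{Pbeta}.

\begin{Proposition}\label{Peq}
If some $\rho>\tau$ has $d_\rho\ge d_\tau+2$, then $\beta_\tau=+\infty$. Otherwise $\beta_\tau=0$ almost everywhere.
\end{Proposition}

\begin{proof}
If there is no such $\rho$, take $\psi=1$ in (\ref{G}). Lemma \ref{L1} with $U=1$, and (A), give $\int_Q|S_n(y,\delta)\setminus B_n|\,dy\le C\delta M_\tau$. By Fatou's lemma, $\int_Q\beta_\tau\le C\delta$ for all small $\delta$.

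Suppose that $\rho$ exists and that alternative (b) holds. Then $G_n(y_0,\delta)\le CM_\tau\le C\eps^{\ell-1}$ for some $\delta$. Let $\psi$ be the minimizer and $A(z)$ its mean over $B(z,\eps)\subset\R^\ell$, so that $A(0)=1$. Let $(y_0,z)\in\rho$, with $t=|z|$ small. The curve $z(s)=c_{s/t}z$, $0\le s\le t$, is uniformly Lipschitz and $|z(s)|=s$. The balls $B(z(s),\eps)$ lie in $S_n(y_0,\delta)$, and a given point belongs to them only for $s$ in an interval of length $2\eps$. Hence
$$|A(z)-1|^2\le Ct\int_0^t\fint_{B(z(s),\eps)}|\nabla\psi|^2\,ds\le Ct\,\eps^{1-\ell}G_n(y_0,\delta)\le Ct .$$
So $A\ge\frac12$ on the slice of $\rho$ in a fixed ball $B(t_0)$. This set has dimension at least $2$, and so it contains $c\,\eps^{-2}$ points at distance at least $2\eps$ from each other and from $0$. It follows that $G_n(y_0,\delta)\ge c\,\eps^{\ell-2}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
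If $\tau$ lies in the closure of another stratum, then $a_{\tau\tau}=0$ or $\beta_\tau=+\infty$, so $u^\tau=0$ for all $u\in V$. By Proposition \ref{Peq}, the remaining conditions (\ref{junction}) are those defining the spaces $V_d$, and the absorption terms vanish. The limit in Theorem \ref{T1} is thus the same along all subsequences.
\end{proof}

\section{The case $\eps_{\sigma,n}=\kappa_n^{\alpha_\sigma+o(1)}$}\label{S4}

In this section $X$ is polyhedral, and $a\lesssim b$ means $a\le\kappa_n^{-o(1)}b$. Constants and powers of $|\log\kappa_n|$ are thus ignored. Put $\Gamma_\tau=\kappa_n^{\gamma_\tau}$, which is $0$ if $\gamma_\tau=+\infty$, and $k_\rho=d_\rho-d_\tau$. By (\ref{gamma}), $\Gamma_\tau$ is equivalent in this sense to
\begin{equation}\label{rec}
\sum_{\rho>\tau,\ k_\rho\ge2}m_\rho\eps_\tau^{k_\rho-2}+\sum_{\tau\lessdot\sigma}\min\{(m_\sigma\Gamma_\sigma)^{1/2},\ m_\sigma/\eps_\tau\}.
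\end{equation}

In the normal space $\R^\ell$ to $\tau$, a face $\rho\ge\tau$ coincides near $0$ with a convex cone of dimension $k_\rho$. Let $T_\rho$ be the $\eps_\rho$-neighbourhood of this cone. It is convex, and $|T_\rho\cap B(r)|$ is comparable with $m_\rho r^{k_\rho}$ for $r\ge\eps_\rho$. If ${\cal T}_\tau=\bigcup_{\rho\ge\tau}T_\rho$, then $S_n(y,\delta)={\cal T}_\tau\cap B(\delta)$ for $\delta$ small and $n$ large.

If $\tau\lessdot\sigma$, the cone of $\sigma$ is a ray, and we write $z=(z_1,z')$ with $z_1$ along it. Fix $c$ small and then $K$ large. The region
$$O_\sigma=\{|z'|<2cz_1,\ |z|>K\eps_\tau\}$$
meets only the $T_\rho$ with $\rho\ge\sigma$, and in it ${\cal T}_\tau$ coincides with $\R\times{\cal T}_\sigma$. Moreover $|z'|<cz_1$ on $T_\sigma\setminus B(K\eps_\tau)$. Let $\chi$ be a smooth nonincreasing function, equal to $1$ on $[0,1]$ and to $0$ on $[2,+\infty[$.

\begin{Proposition}\label{Prec}
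(i) If $\psi\in H^1({\cal T}_\tau)$ vanishes for $|z|\ge1$, and $\overline\psi$ is its mean over $B_n$, then $\Gamma_\tau\overline\psi^2\lesssim\int_{{\cal T}_\tau}|\nabla\psi|^2$.

(ii) There is $\psi_\tau\in H^1({\cal T}_\tau\cap B(1))$, with $0\le\psi_\tau\le1$ and $\psi_\tau=1$ on $B_n$, such that
\begin{equation}\label{test}
\int_{{\cal T}_\tau\cap B(1)}|\nabla\psi_\tau|^2+\sum_{k_\rho\ge2}\int_{T_\rho\cap B(1)}\frac{\psi_\tau^2}{(|z|+\eps_\rho)^2}\lesssim\Gamma_\tau .
\end{equation}
\end{Proposition}

\begin{proof}
We use descending induction on $d_\tau$. For a maximal face, $\Gamma_\tau=0$ and $\psi_\tau=1$.

(i) Let $I=\int|\nabla\psi|^2$ and $k_\rho\ge2$. Consider the convex sets $C_i=T_\rho\cap B(r_i)$, $r_i=2^i\eps_\rho$, up to the first $r_i\ge4$. By Poincar\'e's inequality, the means of $\psi$ over $C_i$ and $C_{i+1}$ differ by at most $C(r_i^2I/|C_i|)^{1/2}$. This bound is nonincreasing in $i$ up to a constant, and $\psi$ vanishes on a fixed fraction of the last set. There are $O(|\log\kappa_n|)$ indices. Hence $r_i^{-2}\int_{C_i}\psi^2\lesssim I$, and
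\begin{equation}\label{hardy}
\int_{T_\rho}\frac{\psi^2}{(|z|+\eps_\rho)^2}\lesssim I\qquad(k_\rho\ge2).
\end{equation}
Also $\int_{B_n}|\psi-\overline\psi|^2\le C\eps_\tau^2I$. Restricting both inequalities to $T_\rho\cap B_n$ gives $m_\rho\eps_\tau^{k_\rho-2}\overline\psi^2\lesssim I$.

Now let $\tau\lessdot\sigma$ with $\Gamma_\sigma>0$, and put $r=\max\{K\eps_\tau,(m_\sigma/\Gamma_\sigma)^{1/2}\}$. Let $f(z_1)$ be the mean of $\psi(z_1,\cdot)$ over $\{|z'|<\eps_\sigma\}$, so that $m_\sigma\int_0^\infty f'^2\le I$. The cylinder $\{0<z_1<\eps_\tau/2,\ |z'|<\eps_\sigma/2\}$ lies in $B_n$. Poincar\'e's inequality in $B_n$ and in the sections therefore gives $m_\sigma\int_0^{\eps_\tau/2}|f-\overline\psi|^2\le C\eps_\tau^2I$. It follows that $|f-\overline\psi|^2\le CrI/m_\sigma$ on $]0,2r[$.

For $r<z_1<2r$, apply the induction hypothesis to $z'\mapsto\chi(|z'|/(cz_1))\psi(z_1,z')$ on ${\cal T}_\sigma$. The gradient of the cut-off vanishes on $T_\sigma$, so its contribution is controlled by (\ref{hardy}). Integration in $z_1$ yields $\Gamma_\sigma\int_r^{2r}f^2\lesssim I$. Consequently
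$$\overline\psi^2\lesssim\Big(\frac r{m_\sigma}+\frac1{r\Gamma_\sigma}\Big)I\le\frac{2r}{m_\sigma}I .$$
Since $m_\sigma/r$ is comparable with the term of $\sigma$ in (\ref{rec}), this proves (i).

(ii) For $\tau\lessdot\sigma$ put $r_\sigma=\min\{1,(m_\sigma/\Gamma_\sigma)^{1/2}\}$, and call $\sigma$ \emph{long} if $r_\sigma>2K\eps_\tau$. The term of $\sigma$ in (\ref{rec}) is $(m_\sigma\Gamma_\sigma)^{1/2}$ if $\sigma$ is long, and is comparable with $m_\sigma/\eps_\tau$ otherwise. Let $\psi_\tau=1$ on $B(K\eps_\tau)$. Outside this ball, let $\psi_\tau$ be the maximum of $\chi(|z|/(K\eps_\tau))$ and of the functions
\begin{equation}\label{arm}
\chi(|z|/r_\sigma)\,\chi(|z'|/(cz_1))\,\psi_\sigma(z'),\qquad\sigma\hbox{ long},
\end{equation}
each extended by zero outside $O_\sigma$.

On $T_\sigma$ with $\sigma$ long, $\psi_\tau=\chi(|z|/r_\sigma)$. Its energy there is $0$ if $r_\sigma=1$, and at most $C(m_\sigma\Gamma_\sigma)^{1/2}$ otherwise. If $\sigma$ is not long, the energy on $T_\sigma$ is at most $Cm_\sigma/\eps_\tau$.

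Consider the sets $T_\rho$ with $k_\rho\ge2$. The function $\chi(|z|/(K\eps_\tau))$ contributes $\lesssim m_\rho\eps_\tau^{k_\rho-2}$ to (\ref{test}). For (\ref{arm}), both integrands are bounded by $C(|\nabla\psi_\sigma|^2+\psi_\sigma^2/z_1^2)$, and are supported in $K\eps_\tau/2<z_1<2r_\sigma$, where $|z'|+\eps_\rho\le Cz_1$. By induction, the gradient term, and the second term for $k_\rho\ge3$, contribute $\lesssim r_\sigma\Gamma_\sigma\le(m_\sigma\Gamma_\sigma)^{1/2}$. If $k_\rho=2$, the section of $T_\rho\cap O_\sigma$ at $z_1$ has measure at most $Cm_\rho z_1$, so the second term contributes at most $Cm_\rho\int dz_1/z_1\lesssim m_\rho$. All these quantities occur in (\ref{rec}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Apply (i) to the minimizer of (\ref{G}) multiplied by $\chi(4|z|/\delta)$, and use $\psi_\tau$ as a test function in (\ref{G}). For each small $\delta$ we obtain
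$$\kappa_n^{\gamma_\tau+o(1)}\le G_n(y,\delta)\le\kappa_n^{\gamma_\tau-o(1)}+C\delta M_\tau ,$$
where the last term bounds the volume of the sets $T_\sigma\cap B(\delta)$ with $\tau\lessdot\sigma$. It remains to divide by $M_\tau=\kappa_n^{\overline\mu_\tau+o(1)}$.
\end{proof}

\section{Two critical cases}\label{S5}

\begin{proof}[Proof of Proposition \ref{T4}]
In both cases $B_n$ has radius $r=r_n$ and $M_\tau=\omega_{N-1}r^{N-1}$ for large $n$. For the lower bounds we may restrict ourselves to subsequences on which $G_n=O(M_\tau)$. We denote by $\psi$ the minimizer and by $\eta$ a small fixed number.

(i) Let $p_n=2\pi/|\log r|$ if $N=3$, and $p_n=(N-1)(N-3)\omega_{N-1}r^{N-3}$ if $N\ge4$. For fixed $\delta$, the least squared $H^1$ norm on $\{r<|x'|<\delta\}$ of a radial function equal to $1$ at $|x'|=r$ is $(1+o(1))p_n$; this is the classical capacity of a small ball. Use the optimal function on the plate, and $1$ where $|x'|\le r$. This gives $G_n\le(1+o(1))h_np_n+C\delta M_\tau$.

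Conversely, for $|x_N|<h_n/2$ the trace inequality in $B_n$ gives
$$\fint_{|x'|<(1-\eta)r}|\psi(x',x_N)-1|^2dx'\le Cr^{2-N}G_n=O(r).$$
So the spherical mean of $\psi(\cdot,x_N)$ is $1+o(1)$ at some radius between $(1-2\eta)r$ and $(1-\eta)r$. Spherical averaging decreases the $H^1$ norm, and the integral of $\psi^2$ over the section of $B_n$ is $O(r^{N-1})=o(p_n)$. Integrating in $x_N$, we get $G_n\ge(1-C\eta-o(1))h_np_n$. Hence $\beta_\tau=\lim h_np_n/M_\tau$.

(ii) The function equal to $1$ for $x_3\le r$ and to $r^2/x_3^2$ for $x_3\ge r$ gives $G_n\le(2+C\delta+o(1))\pi r^2$. Conversely, let $f(s)$ be the mean of $\psi$ over the section of the horn at height $s<\delta/2$. Then $\pi\int s^3f'^2\,ds\le(1+C\delta)G_n$, and $f(\delta/2)\to0$ because $G_n\to0$. By Sobolev's inequality, $\|\psi-1\|_{L^6(B_n)}\le Cr$. The part of the horn between the heights $(1-2\eta)r$ and $(1-\eta)r$ lies in $B_n$ and has volume at least $c\,\eta r^4$. So $f(s_0)=1+O(r^{1/3})$ for some $s_0$ in this range. The Cauchy--Schwarz inequality now yields
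$$(1+C\delta)G_n\ge(1-o(1))\Big(\int_{s_0}^\infty\frac{ds}{\pi s^3}\Big)^{-1}\ge(1-o(1))\,2\pi(1-2\eta)^2r^2 .$$
Since $M_\tau=\pi r^2$, we conclude that $\beta_\tau=2$.
\end{proof}

\end{document}
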